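# Irrationality prevents bubbling: instantons and harmonic maps on noncommutative tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every finitely generated projective module over a noncommutative 4-torus $A_\Theta$ carries an instanton if and only if $\Theta$ has an irrational entry. In that case all instanton moduli spaces are compact. For these $\Theta$, and for almost every $\Theta$ in dimensions up to 7, the Yang–Mills flow has no singularities in finite or infinite time, and the Connes–Rieffel functional attains its minimum on every module. We prove the analogous results for Rosenberg's harmonic unitaries in every irrational rotation algebra. The reason is arithmetic: irrationality makes the heat semigroup more smoothing than on an ordinary torus.

## 1. Introduction

### Setting

Let $\Theta$ be a real skew-symmetric $d\times d$ matrix, $d\ge2$. Call $\Theta$ *irrational* if at least one entry is irrational. The C\*-algebra $A=A_\Theta$ is generated by unitaries $U_k$, $k\in\mathbb Z^d$, with $U_kU_l=e^{\pi i k\cdot\Theta l}U_{k+l}$. It has the trace $\tau(U_k)=\delta_{k,0}$ and the action $\alpha_xU_k=e^{2\pi ik\cdot x}U_k$, with generators $\delta_j$. Put $\Delta=\sum\delta_j^2$, and let $\mathcal A=\mathcal A_\Theta$ be the smooth subalgebra.

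On matrices, $\tau$ means $\tau\otimes\mathrm{Tr}$. We write $\|a\|$ for the C\*-norm, $\|a\|_2^2=\tau(a^*a)$, and $\|a\|_{C^k}=\max_{|I|\le k}\|\delta^Ia\|$. The $C^k$ norms define the Schwartz topology on Fourier coefficients, with comparison constants independent of $\Theta$. For a tuple $X=(X_I)$ put $|X|^2=\sum X_I^*X_I$, $\|X\|^2=\||X|^2\|$ and $\|X\|_2^2=\tau(|X|^2)$.

A *module* is $E=p\mathcal A^n$, where $p\in M_n(\mathcal A)$ is a nonzero projection. It has inner product $\langle\xi,\eta\rangle=\xi^*\eta$, endomorphism algebra $B=pM_n(\mathcal A)p$, and dimension $\dim E=\tau(p)$. A *connection* is a tuple $\nabla_j=p\delta_j+a_j$ with $a_j=-a_j^*\in B$. Put $D_j=[\nabla_j,\cdot\,]$ and $F_{ij}=[\nabla_i,\nabla_j]\in B$. The Connes–Rieffel functional [CR] and its gradient flow are

$$\mathrm{YM}(\nabla)=\|F\|_2^2=\sum_{i<j}\|F_{ij}\|_2^2,\qquad \partial_t\nabla_j=\sum_iD_iF_{ij}.\tag{1}$$

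Stationary points are *Yang–Mills connections*. The gauge group is the unitary group of $B$. A set of connections is *compact modulo gauge* if every sequence in it has a subsequence which, after gauge transformations, converges in $C^\infty$ to a member of the set.

Let $d=4$. The Chern numbers

$$\dim E,\qquad\tau(F_{ij}),\qquad\tau(F_{12}F_{34}-F_{13}F_{24}+F_{14}F_{23})\tag{2}$$

do not depend on $\nabla$ [C]. Put $f_{ij}=\tau(F_{ij})/\dim E$ and $F^\circ=F-f\cdot1$. Let $F^\circ_\pm$ be the self-dual and anti-self-dual parts of $F^\circ$. Then

$$\mathrm{YM}(\nabla)=\beta(E)+2\min_\pm\|F^\circ_\pm\|_2^2,\tag{3}$$

where $\beta(E)=|f|^2\dim E+\big|\|F^\circ_+\|_2^2-\|F^\circ_-\|_2^2\big|$ is a continuous function of the numbers (2). It is called the BPS bound. Following [ANS, KS], but allowing either orientation, we call $\nabla$ an *instanton* if $F^\circ_+=0$ or $F^\circ_-=0$.

The energy of a unitary $u\in M_n(\mathcal A)$ and its gradient flow are

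$$\mathcal E(u)=\tfrac12\|\delta u\|_2^2,\qquad\partial_tu=\Delta u+u|\delta u|^2.\tag{4}$$

Stationary points are the *harmonic unitaries* of [Ro, Theorem 5.3].

### Previous results

Rosenberg [Ro] proposed a theory of nonlinear elliptic equations on noncommutative tori, motivated by the field equations of physics. The two basic examples are (1) and (4).

For (4) with $d=2$ and $n=1$, Li [L] proved Rosenberg's conjecture that monomials minimize energy in their components; see also [MR]. Energy-minimizing projections were constructed explicitly in [DKL, DJLL].

For (1) with $d=2$, Connes and Rieffel found the minima and all critical points [CR, Ri2]. In higher dimensions, minima are known on modules that admit a connection of constant scalar curvature [CR, Ri1]. Most modules do not admit one. Nekrasov and Schwarz [NS] showed through the ADHM construction that noncommutativity of $\mathbb R^4$ resolves the small-instanton singularities. Instantons on noncommutative tori are studied in [ANS, KS], and moduli spaces over toric noncommutative manifolds in [BLS].

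We know of no general existence or compactness theorem for these problems. The available Sobolev and heat estimates, such as [XXY] and the recent [H], have the classical exponents. With those exponents, (4) is critical for $d=2$ and (1) is critical for $d=4$.

### New results

**Theorem 1.** For $d=4$ the following are equivalent.

1. $\Theta$ is irrational.
2. Every module over $\mathcal A_\Theta$ carries an instanton.
3. $\mathrm{YM}$ attains its infimum on every module over $\mathcal A_\Theta$.

When they hold, the instantons on each module are compact modulo gauge.

**Theorem 2.** Suppose that $d\le3$; or that $d=4$ and $\Theta$ is irrational; or that $5\le d\le7$ and $\Theta$ lies outside a set of measure zero. Let $E$ be any module.

1. The flow (1) has a unique smooth solution on $[0,\infty)$ from any connection. Every sequence of times tending to infinity has a subsequence along which the solution converges in $C^\infty$, modulo gauge, to a Yang–Mills connection on $E$.
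2. $\mathrm{YM}$ attains its infimum on $E$.
3. For each $\Lambda$, the Yang–Mills connections with $\mathrm{YM}\le\Lambda$ are compact modulo gauge.

**Theorem 3.** Suppose that $d=2$ and $\Theta$ is irrational, or that $d=3$ and $\Theta$ lies outside a set of measure zero.

1. The flow (4) has a unique smooth solution on $[0,\infty)$ from any unitary in $M_n(\mathcal A)$. It subconverges in $C^\infty$ to a harmonic unitary.
2. $\mathcal E$ attains its infimum on every path component of the unitary group, and on every path component of the set of self-adjoint unitaries $1-2p$. The minimizers are harmonic.
3. For each $\Lambda$, the harmonic unitaries with $\mathcal E\le\Lambda$ form a compact subset of $M_n(\mathcal A)$.

The classical picture is different. There is no harmonic map $T^2\to S^2$ of degree one [EW], and no $SU(2)$ instanton of charge one on a flat 4-torus [BvB]. The harmonic map flow on surfaces [CDY] and the Yang–Mills flow above dimension four [N] can blow up in finite time.

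The three theorems rest on the following estimate. Define $\kappa=\kappa_\Theta>0$ by

$$\kappa(t)^2=\sum_{k,m\in\mathbb Z^d}e^{-4\pi^2t(4|k|^2+|m|^2)}e^{2\pi ik\cdot\Theta m}.$$

The sum is positive by (5) below, and it is continuous in $\Theta$.

**Theorem 4.** For all $a\in A$ and $t>0$,

$$\|e^{t\Delta}a\|^2\le\kappa(t)\|a\|_2^2.$$

The function $t^{d/2}\kappa(t)$ is nondecreasing. It tends to $0$ as $t\to0$ exactly when $\Theta$ is irrational. For almost every $\Theta$, we have $\kappa(t)=O(t^{-d/4-\varepsilon})$ as $t\to0$ for every $\varepsilon>0$.

Thus a typical noncommutative torus satisfies the estimates of a space of half its dimension. We prove Theorem 3 whenever $t\kappa(t)\to0$, and Theorem 2 whenever $t^2\kappa(t)\to0$. By Theorem 4 this covers all the stated cases.

Gauge theory presents a second difficulty: $A$ has no small balls on which to choose a gauge. Section 4 replaces local gauges by one global embedding of the module. Theorem 1 then follows by approximating $\Theta$ with rational matrices, where stable sheaves on abelian surfaces supply almost minimizing connections.

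Constants $C,c$ depend only on $d$ unless otherwise indicated.

## 2. Proof of Theorem 4

Define $Z$ by the first formula below. Poisson summation in $k$ gives the second:

$$Z(s,t)=(st)^{d/2}\sum_{k,m}e^{-\pi s|k|^2-\pi t|m|^2}e^{2\pi ik\cdot\Theta m}=t^{d/2}\sum_{m,l}e^{-\pi t|m|^2-\pi|\Theta m-l|^2/s}.\tag{5}$$

The first expression is symmetric in $s,t$. The second is positive and nondecreasing in $s$. So $Z$ is nondecreasing in both variables. Since

$$\kappa(t)^2=(8\pi t)^{-d}Z(16\pi t,4\pi t),$$

the function $t^{d/2}\kappa(t)$ is nondecreasing.

Let $\Gamma=\{m\in\mathbb Z^d:\Theta m\in\mathbb Z^d\}$. By monotonicity,

$$\lim_{t\to0}Z(16\pi t,4\pi t)=\lim_{t\to0}\lim_{s\to0}Z(s,t)=\lim_{t\to0}t^{d/2}\sum_{m\in\Gamma}e^{-\pi t|m|^2}.$$

This vanishes exactly when $\Gamma$ has rank less than $d$, that is, when $\Theta$ is irrational.

*The norm estimate.* Put $s=8\pi t$ and $w_k=e^{-\pi s|k|^2}$. Let $\xi,\eta$ be unit vectors in a faithful representation of $A$. Cauchy–Schwarz in the Fourier coefficients of $a$ gives

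$$|(\eta,e^{t\Delta}(a)\xi)|^2\le\|a\|_2^2\sum_kw_k|(\eta,U_k\xi)|^2=\|a\|_2^2\,(\eta\otimes\xi,S(\xi\otimes\eta)),$$

where $S=\sum w_kT_k$ and $T_k=U_k\otimes U_{-k}$.

We estimate $S$ by squaring it, as in Weyl's method for exponential sums. It is self-adjoint, and $T_kT_l=e^{2\pi ik\cdot\Theta l}T_{k+l}$. Hence

$$\|S\|^2=\|S^2\|\le\sum_m\Big|\sum_kw_kw_{m-k}e^{2\pi ik\cdot\Theta m}\Big|.$$

Use $|k|^2+|m-k|^2=2|k-m/2|^2+|m|^2/2$ and apply Poisson summation in $k$. This gives

$$\|S\|^2\le(2s)^{-d/2}\sum_{m,l}e^{-\pi s|m|^2/2-\pi|\Theta m-l|^2/(2s)}=s^{-d}Z(2s,s/2)=\kappa(t)^2,$$

which proves the estimate.

*Almost every $\Theta$.* The function $\kappa^2$ is 1-periodic in the entries $\Theta_{ij}$, $i<j$. Averaging over them leaves only the terms with $k\wedge m=0$. For $R\ge1$, the number of such pairs with $|k|,|m|\le R$ is at most

$$CR^d+\sum_{e\in\mathbb Z^d,\ 0<|e|\le R}(2R/|e|)^2\le CR^d\log(2R).$$

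So the mean of $\kappa(t)^2$ is at most $Ct^{-d/2}\log(2/t)$ for $t\le1$. Therefore $\sum_{j\ge0}2^{-j(d/2+2\varepsilon)}\kappa(2^{-j})^2$ is finite almost everywhere. Monotonicity handles non-dyadic $t$. Letting $\varepsilon\to0$ along a sequence finishes the proof. ∎

**Remark.** If $a$ has Fourier support in $|k|\le R$, Theorem 4 gives $\|a\|\le C\kappa(R^{-2})^{1/2}\|a\|_2$. Summing dyadically, the Sobolev space $H^s$ lies in $A_\Theta$ for all $s>d/4$ and almost every $\Theta$. In particular, the assertion $H^1\not\subset A_\theta$ in [Ro, Theorem 3.2] fails for almost every $\theta$.

## 3. Harmonic unitaries

The operator $e^{t\Delta}$ is the average of the isometries $\alpha_x$ against the Euclidean heat kernel. It is therefore contractive, and

$$\|\delta e^{t\Delta}a\|\le Ct^{-1/2}\|a\|,\qquad\|a-e^{t\Delta}a\|\le Ct^{1/2}\|\delta a\|.\tag{6}$$

The same holds in $M_n(A)$ and in $\mathcal K\otimes A$, where $\mathcal K$ denotes the compact operators on $\ell^2$.

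**Lemma 5.** Let $u$ denote a finite tuple in $M_n(\mathcal A)$. Let $\mathcal N(u)$ be a tuple of noncommutative polynomials in $u,u^*,\delta u,\delta u^*$ with coefficients in $M_n(\mathcal A)$. The equation $\partial_tu=\Delta u+\mathcal N(u)$ has a unique maximal smooth solution on an interval $[0,T)$ from any smooth initial value. If $\|u\|_{C^1}\le R$ on $[s,T)$ for some $s<T$, then $T=\infty$, and $\|u(t)\|_{C^k}\le C(k,R,\mathcal N)$ for $t\ge s+\frac12$.

*Proof.* For $k\ge1$, the map $\mathcal N:C^k\to C^{k-1}$ is Lipschitz on bounded sets. By (6), Duhamel's formula and the contraction principle give a unique $C^k$ solution, for a time depending only on the initial $C^k$ norm.

Derivatives of order $k+1$ occur linearly in $\delta^k\mathcal N(u)$. So, as long as $\|u\|_{C^k}\le R_k$ and $t\le1$,

$$\|u(s'+t)\|_{C^{k+1}}\le C't^{-1/2}+C'\int_0^t(t-r)^{-1/2}\big(1+\|u(s'+r)\|_{C^{k+1}}\big)\,dr,$$

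where $C'=C'(k,R_k,\mathcal N)$. The singular Gronwall inequality gives $\|u(s'+t)\|_{C^{k+1}}\le C''t^{-1/2}$. By induction, the maximal existence time is independent of $k$, and the stated bounds hold. Smoothness in time follows from the equation. ∎

**Proof of Theorem 3.** Assume $t\kappa(t)\to0$. Let $u$ be the maximal solution of (4), with $u(0)$ unitary and $\mathcal E(u(0))\le\Lambda$.

The element $y=u^*u-1$ satisfies $(\partial_t-\Delta)y=|\delta u|^2y+y|\delta u|^2$. So $y=0$ by Duhamel's formula and Gronwall's inequality. As $\tau$ is a faithful trace, $u$ is unitary.

For unitaries, (4) reads $\partial_tu=\Delta u-\sum\delta_j(u)u^*\delta_j(u)$, and $u^*$ solves the same equation. By uniqueness, self-adjointness is preserved. Since $u^*\partial_tu$ is skew-adjoint, integration by parts gives $\frac d{dt}\mathcal E=-\|\partial_tu\|_2^2$.

Fix $T'<T$. Let $Y$ be the maximum of $\min(t,1)\|\delta u(t)\|^2$ on $[0,T']$, attained at $t_1$. Suppose $Y\ge1$. Put $M=\|\delta u(t_1)\|^2\ge Y$ and $h=c/M$, where $c\le\frac12$. Then $h\le\frac12\min(t_1,1)$, so $\|\delta u\|^2\le2M$ on $[t_1-h,t_1]$. Duhamel's formula on this interval, Theorem 4 applied to matrix entries, and (6) give

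$$M^{1/2}\le C(\kappa(h)\Lambda)^{1/2}+Ch^{1/2}M.$$

Fix $c$ small enough to absorb the last term. We obtain $1\le C\Lambda h\kappa(h)$. Thus $h$ is bounded below in terms of $\Lambda$ and $\Theta$, and $Y\le C(\Lambda,\Theta)$.

By Lemma 5, $T=\infty$, and for $t\ge1$ the solution lies in a compact subset of $M_n(\mathcal A)$ that depends only on $\Lambda$, $\Theta$ and $n$. The function $\|\partial_tu\|_2^2$ is integrable and has bounded derivative on $[1,\infty)$, so it tends to zero. This proves (1). Applying the bounds to stationary solutions proves (3).

For (2), flow a minimizing sequence to time 1 and take a convergent subsequence. Nearby unitaries, and nearby projections, lie in the same path component. So the limit is a minimizer in the given component. It is harmonic, because otherwise the flow would decrease its energy. ∎

## 4. A global substitute for local gauges

Fix a connection on $E=p\mathcal A^n$. It is the restriction to $E$ of $\delta_j+\gamma_j$, where $\gamma_j=[p,\delta_jp]+a_j$ is skew-adjoint. These operators on $\mathcal A^n$ commute with $p$.

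For $x\in\mathbb R^d$, define parallel transport by $P_x=\exp(x\cdot\nabla)$. Explicitly, $P_{sx}=g_s\alpha_{sx}$, where $\partial_sg_s=g_s\alpha_{sx}(x\cdot\gamma)$ and $g_0=1$. This linear equation can be solved in every $C^k$. So $g_1$ is a smooth unitary depending smoothly on $x$. The map $P_x$ preserves $E$, and

$$P_x(\xi a)=P_x(\xi)\alpha_x(a),\qquad\langle P_x\xi,P_x\eta\rangle=\alpha_x\langle\xi,\eta\rangle.$$

Hence $\sigma_x(b)=P_x^{-1}bP_x$ is an isometric \*-automorphism of $B$.

Write $\partial_j=\partial/\partial x_j$. Differentiating $P_{sx}^{-1}\nabla_jP_{sx}$ in $s$, and then using $P_x^{-1}\partial_jP_x=\int_0^1P_{sx}^{-1}\nabla_jP_{sx}\,ds$, we get

$$\begin{aligned}P_x^{-1}\nabla_jP_x&=\nabla_j+c_j(x),&c_j(x)&=\int_0^1\sum_ix_i\,\sigma_{sx}(F_{ji})\,ds,\\ P_x^{-1}\partial_jP_x&=\nabla_j+r_j(x),&r_j(x)&=\int_0^1c_j(sx)\,ds.\end{aligned}\tag{7}$$

In particular $\|r_j(x)\|\le C|x|\|F\|$. It also follows that

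$$D_j\sigma_x(b)=\sigma_x(D_jb)-[c_j(x),\sigma_x(b)],\qquad\partial_j\sigma_x(b)=-D_j\sigma_x(b)-[r_j(x),\sigma_x(b)].\tag{8}$$

By induction, on bounded sets of $x$, every iterated $\partial$- and $D$-derivative of $r_j$ is bounded in terms of finitely many of the norms $\|D^iF\|$. These bounds do not otherwise depend on $\Theta$ or $E$.

Let $J$ be a module map from $E$ into the smooth vectors of the Hilbert module $\ell^2\otimes A$. We regard it as an $\infty\times n$ matrix with $J=Jp$. Put $D_jJ=\delta_j\circ J-J\circ\nabla_j$, which is again a module map. The Leibniz rule holds. For example,

$$\delta_j(JbJ^*)=(D_jJ)bJ^*+J(D_jb)J^*+Jb(D_jJ)^*.\tag{9}$$

The next construction is a variant of Fell's absorption trick. It uses all radial gauges at once.

**Lemma 6.** For $0<\rho\le1$ there is such a map $J$ with $J^*J=1_E$ and

$$\|DJ\|\le C(\rho^{-1}+\rho\|F\|).$$

For $\rho=1$, each $\|D^kJ\|$ is bounded in terms of $d$, $k$ and finitely many of the norms $\|D^iF\|$.

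*Proof.* Let $\mathcal H$ be the completion of $E$ for the scalar product $\tau\langle\xi,\eta\rangle$, and embed it in $\ell^2$. For a smooth function $f:\mathbb R^d/\mathbb Z^d\to E$ with Fourier coefficients $f_k\in E$, set

$$\Phi f=\sum_k(f_kU_k^*)\otimes U_k\in\mathcal H\otimes A.$$

This is a smooth vector, and $\delta_j\Phi f=\Phi(\partial_jf)$. Moreover $\Phi$ sends the function $f(x)\alpha_x(a)$ to $(\Phi f)a$. It suffices to check this for $a=U_m$, where the phases in the two tensor factors cancel.

Write $[y]_m=\tau(U_m^*y)U_m$. Then

$$\langle\Phi f,\Phi g\rangle=\sum_{k,l}\tau\big(U_k\langle f_k,g_l\rangle U_l^*\big)U_k^*U_l=\sum_{k,l}[\langle f_k,g_l\rangle]_{l-k}=\int\alpha_{-x}\langle f(x),g(x)\rangle\,dx.$$

For a smooth $B$-valued function $b$ with compact support in $(-\frac12,\frac12)^d$, define

$$J_b\xi=\Phi\big(x\mapsto P_xb(x)\xi\big),$$

where the function is extended periodically. The identities above and (7) show that $J_b$ is a module map, and that

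$$J_b^*J_b=\int b(x)^*b(x)\,dx,\qquad D_jJ_b=J_{\partial_jb+D_jb+r_jb}.$$

Fix a real smooth function $\varphi$ with compact support in that cube and $\int\varphi^2=1$. Take $J=J_b$ with $b(x)=\rho^{-d/2}\varphi(x/\rho)1_E$. All the assertions follow from the last display and the bounds on $r_j$. ∎

The embedding transfers Theorem 4 to $B$, with constants independent of the module.

**Proposition 7.** If $M\ge\max(1,\|F\|)$, then for all $b\in B$ and $t>0$,

$$\|b\|\le\kappa(t)^{1/2}\|b\|_2+Ct^{1/2}\big(\|Db\|+M^{1/2}\|b\|\big).$$

*Proof.* Take $\rho=M^{-1/2}$ in Lemma 6, and put $y=JbJ^*\in\mathcal K\otimes A$. Since $J^*J=1_E$, we have $\|y\|=\|b\|$ and $\sum_{\mu,\nu}\|y_{\mu\nu}\|_2^2=\|b\|_2^2$. By Theorem 4,

$$\|e^{t\Delta}y\|^2\le\sum_{\mu,\nu}\|e^{t\Delta}y_{\mu\nu}\|^2\le\kappa(t)\|b\|_2^2.$$

By (6) and (9), $\|y-e^{t\Delta}y\|\le Ct^{1/2}(\|Db\|+M^{1/2}\|b\|)$. ∎

It also gives a compactness theorem.

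**Proposition 8.** Given $R$ and $K_0,K_1,\dots$, there are $N$ and $C_0,C_1,\dots$, independent of $\Theta$, with the following property. Suppose $\dim E\le R$ and $\|D^kF\|\le K_k$ for all $k$. Then $(E,\nabla)$ is unitarily isomorphic to some $(q\mathcal A^N,\ q\delta+b)$ with

$$\|q\|_{C^k}+\|b\|_{C^k}\le C_k\quad\text{for all }k.$$

For fixed $\Theta$ and $E$, every sequence of connections with these bounds subconverges in $C^\infty$ modulo gauge.

*Proof.* Take $J$ with $\rho=1$, and put $e=JJ^*$. By (6) and (9), there is a $t>0$ depending only on $d$ and $K_0$ with $\|e-e^{t\Delta}e\|\le\frac14$. Let $L$ be the maximum of the periodized heat kernel at time $t$. Since $e\ge0$,

$$e^{t\Delta}e\le L\int_{\mathbb R^d/\mathbb Z^d}\alpha_x(e)\,dx=L\,\varrho\otimes1,\qquad\varrho=(\mathrm{id}\otimes\tau)(e).$$

Here $\varrho\ge0$ and $\mathrm{Tr}\,\varrho=\dim E$. Let $Q$ be the spectral projection of $\varrho$ for $(\frac1{4L},\infty)$. Its rank is at most $N=\lceil4LR\rceil$, and

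$$\|(1-Q)J\|^2=\|(1-Q)e(1-Q)\|\le\tfrac12.$$

Regard $T=QJ$ as a map $E\to\mathcal A^N$. Then $\frac12\le T^*T\le1$ and $D^kT=QD^kJ$. The Cauchy integral formula bounds all covariant derivatives of $(T^*T)^{-1/2}$. So the isometry $S=T(T^*T)^{-1/2}$ also has bounded covariant derivatives.

This isometry carries $\nabla_j$ to $q\delta_j+b_j$, where $q=SS^*$ and $b_j=-q(D_jS)S^*$. The rule $\delta_j(XY^*)=(D_jX)Y^*+X(D_jY)^*$ now bounds all $C^k$ norms of $q$ and $b$.

For the last assertion, pass to a subsequence with $(q_m,b_m)\to(q,b)$ in $C^\infty$. This is possible because bounded subsets of Schwartz space are precompact. Put $z_m=qq_m+(1-q)(1-q_m)$. For large $m$, the unitaries $w_m=z_m(z_m^*z_m)^{-1/2}$ satisfy $w_mq_mw_m^*=q$, and they tend to $1$ in $C^\infty$. So the isomorphisms $w_mS_m:E\to q\mathcal A^N$ carry the connections to a convergent sequence. Composing with the inverse of one fixed such isomorphism gives the required gauge transformations. ∎

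## 5. The Yang–Mills flow

Put $\square=\partial_t-\sum D_i^2$. Along (1), integration by parts gives $\frac d{dt}\mathrm{YM}=-2\|\partial_t\nabla\|_2^2$. The Bianchi identity and $[D_i,D_j]=[F_{ij},\cdot\,]$ give

$$\square F_{jk}=2\sum_i[F_{ji},F_{ik}],\qquad\square D_jb-D_j\square b=-2\sum_i[F_{ij},D_ib].$$

Therefore

$$\square D^kF=\sum_{i=0}^kD^iF*D^{k-i}F,\tag{10}$$

where $*$ denotes a universal linear combination of products of components.

**Lemma 9.** The flow (1) has a unique smooth solution for a short time.

*Proof.* We use DeTurck's trick. Write $\nabla=\nabla^0+a$, where $\nabla^0$ is the initial connection, and put $\chi=\sum D_i^0a_i$. The equation $\partial_ta_j=\sum_iD_iF_{ij}+D_j\chi$ has the form

$$\partial_ta=\sum_i(D^0_i)^2a+\mathcal N(a),$$

with $\mathcal N$ polynomial in $a$ and $D^0a$.

Extend $D_i^0$ to $M_n(\mathcal A)$ as $\delta_i+[\gamma_i,\cdot\,]$. It commutes with the projection $\Pi a=\frac12p(a-a^*)p$. By Lemma 5 we can solve the equation with $\mathcal N(\Pi a)$ in place of $\mathcal N(a)$ and with $a(0)=0$. Then $a-\Pi a$ solves a homogeneous linear equation with zero initial value, so $a=\Pi a$. Finally solve $\partial_tg=g\chi$ with $g(0)=1_E$. Then $g$ is unitary and $g\nabla g^{-1}$ solves (1).

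For uniqueness, let $\nabla'=\nabla+a$ be a second solution, and put $G=F'-F$. Then

$$\partial_ta_j=\sum_i\big(D_iG_{ij}+[a_i,F'_{ij}]\big),\qquad\square G=\sum_i\big(D_i[a_i,F']+[a_i,D'_iF']\big)+G*F+G*F'.$$

Pair these equations with $a$ and $G$, integrate by parts, and absorb the terms containing $DG$. On compact time intervals we get $\frac d{dt}(\|a\|_2^2+\|G\|_2^2)\le C'(\|a\|_2^2+\|G\|_2^2)$. Hence $a=0$. ∎

We need a parabolic form of the maximum principle of [Ro, Proposition 2.9]:

$$y=y^*\ \text{ and }\ \square y\le K\ \text{ on }[0,T]\quad\Longrightarrow\quad y(t)\le\|y(0)\|+Kt.\tag{11}$$

To prove it, put $z=y-(K+\varepsilon)t$. Maximize $\omega(z(t))$ over $t\in[0,T]$ and over states $\omega$ of the C\*-closure of $B$. Suppose the maximum occurs at some $t>0$. Then $\omega(\partial_tz)\ge0$. Also $s\mapsto\omega(\sigma_{se_j}z(t))$ has a maximum at $s=0$, so $\omega(D_j^2z)\le0$. This contradicts $\square z\le-\varepsilon$. Letting $\varepsilon\to0$ proves (11).

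The Bernstein–Shi derivative estimates now hold in operator norm.

**Lemma 10.** For each $m$ there is a constant $c_m\in(0,1]$, depending only on $m$ and $d$, with the following property. If $\|F(s)\|\le M$, then, as long as the flow exists,

$$\|D^kF(s+t)\|\le2\sqrt{k!}\,Mt^{-k/2}\qquad(0\le k\le m,\ 0<t\le c_m/M).$$

*Proof.* Let $y(t)=\sum_{k=0}^m\frac{t^k}{k!}|D^kF(s+t)|^2$. For any tuple $X$,

$$\square|X|^2=-2|DX|^2+\sum_I\big((\square X_I)^*X_I+X_I^*\square X_I\big).$$

The negative terms dominate those that come from differentiating $t^k/k!$. Using (10) and $t^{k/2}\|D^kF\|\le(k!\,\|y\|)^{1/2}$, we obtain $\square y\le C_m\|y\|^{3/2}$ with $C_m\ge1$.

As long as $\|y\|\le4M^2$, (11) gives $\|y(t)\|\le M^2+8C_mM^3t$. By continuity, the bound $\|y\|\le4M^2$ therefore persists for $t\le1/(8C_mM)$. ∎

**Proposition 11 (no concentration).** There is an $\varepsilon_0=\varepsilon_0(d)>0$ with the following property. Suppose $0<t_0\le1$ and

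$$\Lambda\,t^2\kappa(t)<\varepsilon_0\qquad\text{for }0<t\le t_0.\tag{12}$$

Then on any module, the flow from any connection with $\mathrm{YM}\le\Lambda$ exists for all time. Moreover $\|D^kF(t)\|\le K(d,k,t_0)$ for all $k\ge0$ and $t\ge1$.

*Proof.* Let $[0,T)$ be the maximal interval of existence, and fix $T'<T$. Let $Y$ be the maximum of $\min(t,1)\|F(t)\|$ on $[0,T']$, attained at $t_1$. Suppose $Y\ge1$. Put $M=\|F(t_1)\|\ge Y$ and $h=c_1/(2M)$.

Then $h\le\frac12\min(t_1,1)$, so $\|F(t_1-h)\|\le2M$. Lemma 10 gives $\|DF(t_1)\|\le CM^{3/2}$. Apply Proposition 7 to the components of $F(t_1)$. For every $t>0$ we get

$$M\le C(\kappa(t)\Lambda)^{1/2}+Ct^{1/2}M^{3/2}.$$

Choose $t=c/M$, with $c\le1$ so small that the last term is at most $M/2$. Then

$$\Lambda t^2\kappa(t)\ge\frac{c^2}{4C^2}=:\varepsilon_0.$$

By (12), $t>t_0$, and so $M<1/t_0$. Thus in all cases $\min(t,1)\|F(t)\|\le1/t_0$ on $[0,T)$.

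Suppose $T<\infty$. Then Lemma 10 bounds every $D^kF$ near $T$. Write $\nabla(t)=\nabla^0+a(t)$. The quantity $(D^0)^k\partial_ta$ is a polynomial in the $D^iF$ with $i\le k+1$ and the $(D^0)^ia$ with $i<k$. By induction on $k$ it is bounded. So $a(t)$ converges in $C^\infty$ as $t\to T$, and Lemma 9 extends the solution. This contradiction shows that $T=\infty$.

The bounds for $t\ge1$ follow from Lemma 10 and the bound $\|F(t)\|\le2/t_0$ for $t\ge\frac12$. ∎

**Proof of Theorem 2.** Assume $t^2\kappa(t)\to0$. Then for every $\Lambda$, condition (12) holds for some $t_0$. So the flow is global. By Propositions 8 and 11, the connections reached at times $t\ge1$ from $\{\mathrm{YM}\le\Lambda\}$ are precompact modulo gauge.

Along a flow line, $\|\partial_t\nabla\|_2^2$ is integrable and has bounded derivative on $[1,\infty)$, so it tends to zero. This proves (1). Flowing a minimizing sequence to time 1 and passing to a limit proves (2). Applying precompactness to stationary solutions proves (3). ∎

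## 6. Existence of instantons

Now let $d=4$. We use the following published results.

**(Y)** [Y, Theorem 0.1 and §1.2]. Let $X$ be an abelian surface. Let $v=(r,c,\chi)\in H^{\rm ev}(X,\mathbb Z)$ be primitive, with $r>0$, $c\in\mathrm{NS}(X)$ and $c^2-2r\chi>0$. For every ample class $H$ outside a locally finite family of walls, there is a Gieseker $H$-stable sheaf with Chern character $v$.

**(D)** [D]. On a projective surface with a Hodge metric, a direct sum of slope-stable bundles of equal slope has a Hermitian–Einstein connection. Its trace-free curvature is anti-self-dual.

**(B)** [BvB]. An $SU(2)$ bundle with $c_2=1$ over a flat 4-torus has no anti-self-dual connection.

**(K)** The numbers (2) determine the class of $E$ in $K_0(A_\Theta)$ [E]. If $\Theta$ is irrational, that class determines $E$ up to isomorphism [Ri1, Theorem 7.1]. Since $\mathcal A$ is closed under holomorphic functional calculus, the isomorphism can be taken smooth and unitary.

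### 6.1. Ordinary tori

**Lemma 12.** Let $X=\mathbb R^4/L$ with the Euclidean metric, where $L\subset\mathbb Q^4$ is a lattice. Let $W$ be a Hermitian bundle on $X$ of rank $r\ge2$. Write $F_0$ for the pointwise trace-free curvature of a unitary connection on $W$. Then $\min_\pm\|F_0^\pm\|_{L^2}$ can be made arbitrarily small.

*Proof.* Put $\mathfrak d=2rc_2-(r-1)c_1^2=c_1^2-2r\,\mathrm{ch}_2$. Reversing the orientation if necessary, assume $\mathfrak d\ge0$. By Chern–Weil theory,

$$\|F_0^-\|_{L^2}^2-\|F_0^+\|_{L^2}^2=4\pi^2\mathfrak d/r.$$

So it suffices to make $\|F_0\|_{L^2}^2$ approach $4\pi^2\mathfrak d/r$. Recall that bundles of rank $r\ge2$ on $X$ are classified by $c_1$ and $c_2$, and that $\mathrm{ch}(W)$ is integral.

*The case $\mathfrak d=0$.* Here $\mathrm{ch}(W)=re^{c_1/r}$. In a suitable basis of $H^1(X,\mathbb Z)$,

$$c_1/r=(a_1/r_1)\,e_1e_2+(a_2/r_2)\,e_3e_4,$$

with both fractions in lowest terms. Since $\gcd(r_1r_2,a_1r_2,r_1a_2,a_1a_2)=1$, integrality of $\mathrm{ch}(W)$ forces $r_1r_2\mid r$.

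Take projectively flat bundles of rank $r_i$ and degree $a_i$ on the two 2-torus factors. The sum of $r/(r_1r_2)$ copies of their exterior tensor product is isomorphic to $W$, and it has $F_0=0$.

*The case $\mathfrak d>0$.* The constant form representing $c_1$ has rational coefficients, and so does its self-dual part. Choose a nonzero rational constant self-dual form $\omega$ with $c_1^+\in\mathbb R\omega$. There is an orthogonal complex structure on $X$ whose Kähler form is a positive multiple of $\omega$. For this structure, $X$ is an abelian surface and $c_1$ has type $(1,1)$.

Write $\mathrm{ch}(W)=jv$ with $j\ge1$ and $v$ primitive. There are flat Kähler metrics $g'$, arbitrarily close to the Euclidean one, whose classes are proportional to classes $H$ allowed in (Y). Taking $j$ copies of a stable sheaf gives a torsion-free slope-semistable sheaf with Chern character $\mathrm{ch}(W)$.

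Let $W'$ be the sum of the double duals of its slope-stable Jordan–Hölder factors. This is a polystable vector bundle with the same rank and first Chern class as $W$. It has $c_2(W')=c_2(W)-\ell$ for some $\ell\ge0$. By (D), it carries a connection whose trace-free $g'$-energy is $4\pi^2\mathfrak d/r-8\pi^2\ell$.

Now graft in $\ell$ concentrated instantons, by the cut-off construction of [T]. That is, use radial gauges to make the connection trivial on $\ell$ tiny balls, and insert in each ball a cut-off basic $SU(2)\subset SU(r)$ instanton of much smaller scale. Each insertion preserves $c_1$ and raises $c_2$ by one. It adds $8\pi^2$ to the energy, up to an arbitrarily small error.

We obtain connections on $W$ whose trace-free $g'$-energy is arbitrarily close to $4\pi^2\mathfrak d/r$. As $g'$ tends to the Euclidean metric, the ratio of the two energies tends to 1, uniformly in the connection. This proves the lemma. ∎

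### 6.2. Rational $\Theta$

We recall the structure of $\mathcal A_\Theta$ for rational $\Theta$. The $U_k$ with $k\in\Gamma$ are central, and $\Gamma$ has finite index in $\mathbb Z^4$. So an irreducible representation $\pi$ has finite dimension $\nu$. Taking determinants in the commutation relations shows that $\nu\Theta$ is integral.

The dual lattice of $\Gamma$ is $L=\mathbb Z^4+\Theta\mathbb Z^4$, and $\alpha_x$ is inner for $x\in L$. The map $a\mapsto(x\mapsto\pi(\alpha_xa))$ identifies $\mathcal A$ with the smooth sections of a flat bundle of $\nu\times\nu$ matrix algebras over $X=\mathbb R^4/L$. It is onto because its image contains $C^\infty(X)$ and spans every fibre. The $\delta_j$ become the flat derivatives, and $\tau$ becomes $(\nu\operatorname{vol}X)^{-1}\int\operatorname{tr}$.

Since $H^3(X,\mathbb Z)$ is torsion-free, this bundle is $\operatorname{End}V$ for a Hermitian bundle $V$. The flat connection lifts to a unitary connection on $V$ whose curvature is scalar-valued. By adding a scalar 1-form we make that curvature constant.

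The module $E=p\mathcal A^n$ is the space of sections of $\operatorname{Hom}(V,W)$, where $W=pV^n$ has rank $\nu\dim E$. Every Hermitian bundle $W$ arises in this way. Connections on $E$ correspond to unitary connections on $W$, and $F=F^W-F^V$.

Adding a scalar 1-form to a connection on $W$ makes $\operatorname{tr}F^W$ constant without changing $F_0^W$. After this change, $F^\circ=F_0^W$. So Lemma 12 and (3) give

$$\inf\mathrm{YM}=\beta(E)\qquad\text{if }\Theta\text{ is rational and }\nu\dim E\ge2.\tag{13}$$

### 6.3. Proof of Theorem 1

**(2) implies (3).** This follows from formula (3).

**(3) implies (1).** Let $\Theta$ be rational. Take $W$ of rank 2 with $c_1=0$ and $c_2=1$, and let $E$ be the corresponding module. By (13), a minimizer on $E$ would be an instanton.

Since $c_1=0$, we have $F^\circ=F^W$. So $F^W$ would be anti-self-dual. Its trace would be exact and anti-self-dual, hence zero. Twisting by a flat line bundle would give an anti-self-dual $SU(2)$ connection with $c_2=1$. This contradicts (B).

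**(1) implies (2).** Let $\Theta$ be irrational and $E=p\mathcal A_\Theta^n$. Choose rational matrices $\Theta_m\to\Theta$. Identify all the smooth algebras with $\mathcal S(\mathbb Z^4)$. The involution, trace and derivations do not depend on $\Theta$. The product is jointly continuous in $\Theta$ and its two factors.

*Step 1: deform the module.* Let $y_m=p^2-p$, computed in $M_n(\mathcal A_{\Theta_m})$. Then $y_m\to0$ in $\mathcal S$. For large $m$, define in that algebra

$$p_m=\tfrac12+(p-\tfrac12)(1+4y_m)^{-1/2}$$

by the binomial series. The norms $|y|_s=\sum_k(1+|k|)^s\|\hat y(k)\|$ satisfy

$$|y^j|_s\le j^{s+1}|y|_s\,|y|_0^{j-1}$$

for each of the products. So the series converges in $\mathcal S$, and $p_m\to p$. Since $(p-\frac12)^2=\frac14+y_m$, each $p_m$ is a projection.

Let $E_m=p_m\mathcal A_{\Theta_m}^n$. Computing with the connections $p_m\delta$ shows that the Chern numbers of $E_m$ converge to those of $E$. Hence $\beta(E_m)\to\beta(E)$.

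*Step 2: choose almost minimizers.* The matrices $\nu_m\Theta_m$ are integral and $\Theta$ is irrational, so $\nu_m\to\infty$. By (13), for large $m$ there are connections $\nabla^m$ on $E_m$ with

$$\mathrm{YM}(\nabla^m)\le\beta(E_m)+1/m\le\Lambda:=\beta(E)+1.$$

*Step 3: smooth them uniformly.* By Theorem 4, choose $t_0\le1$ with $\Lambda t_0^2\kappa_\Theta(t_0)<\varepsilon_0$. By continuity in $\Theta$, the same inequality holds for $\Theta_m$ when $m$ is large. Since $d=4$, the function $t^2\kappa_{\Theta_m}(t)$ is nondecreasing. Thus (12) holds for all large $m$ with the same $t_0$.

Flow each $\nabla^m$ to time 1. This does not increase $\mathrm{YM}$. By Proposition 11, all covariant derivatives of the resulting curvatures are bounded independently of $m$.

*Step 4: pass to the limit.* By Proposition 8, the flowed connections are isomorphic to $(q_m\mathcal A_{\Theta_m}^N,\ q_m\delta+b_m)$, where $N$ is fixed and $(q_m,b_m)$ is bounded in $\mathcal S$. Pass to a subsequence converging to $(q,b)$. Then $q$ is a projection over $\mathcal A_\Theta$, and $\nabla^\infty=q\delta+b$ is a connection on $E_\infty=q\mathcal A_\Theta^N$.

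The energy and the Chern numbers are traces of polynomials in $q$, $b$ and their derivatives, so they pass to the limit. Hence $E_\infty$ has the same Chern numbers as $E$, and $\mathrm{YM}(\nabla^\infty)\le\beta(E)$. By (K), $E_\infty\cong E$. By formula (3), $\nabla^\infty$ is an instanton.

**Compactness.** The instantons on $E$ are exactly the connections with $\mathrm{YM}=\beta(E)$. They are minimizers, hence Yang–Mills connections. Theorem 2(3) shows that they are compact modulo gauge. ∎
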